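\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Characteristic polyhedra of pairs without solving vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schober's theorem that the characteristic polyhedron of a pair is attained by formal coordinates.
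Two translations of the coordinates have the same coefficient at every exponent lying outside both of their polyhedra, and gluing these coefficients yields the required coordinates in one step.
We also deduce the invariance of the number $\delta$ under equivalence of pairs.
\end{abstract}

\maketitle

\section*{Introduction}

Hironaka's characteristic polyhedron \cite{Hir} supplies invariants for the resolution of surfaces \cite{CJS} and of arithmetic threefolds \cite{CP19}.
Schober \cite{Sch} adapted it to pairs $\IE=(J,b)$, where $J$ is an ideal in a regular local ring $R$ and $b$ is a positive integer.
Every regular system of parameters $(u,z)$ of the completion $\hR$ gives a projected polyhedron $\Delta(\IE;u;z)$, and the characteristic polyhedron is
\[
\Delta(\IE;u):=\bigcap_{(z)}\Delta(\IE;u;z).
\]
The central result of \cite{Sch} (Theorem B, or Theorem 3.15, there) says that a single choice of $(z)$ realizes this intersection.
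Our purpose is to prove it more simply.

\begin{MainThm}[Theorem~\ref{Thm:main}]
\label{Main:A}
Let $\IE=(J,b)$ be a pair on a regular local ring $R$ with regular system of parameters $(u,y)=(u_1,\ldots,u_e;y_1,\ldots,y_r)$.
Suppose that $(y)$ defines the directrix of the pair $\IE'$ induced on $R/\langle u\rangle$.
Then $\hR$ has a regular system of parameters $(u,y^*)$ such that $(y^*)$ defines the same directrix and
\[
\Delta(\IE;u;y^*)=\Delta(\IE;u).
\]
\end{MainThm}

The ring $R$ need not be excellent or contain a field, and its residue field is arbitrary.

The proof in \cite{Sch} follows Hironaka's vertex preparation.
It tracks the vertices under a translation, removes the solvable ones in a prescribed order, and passes to the limit of this possibly infinite process.
It then compares two limits by factoring a coordinate change into three steps.
Recently, Schober \cite{Sch26} identified $\Delta(\IE;u)$, for excellent $R$, with the characteristic polyhedron of an auxiliary ideal; this route leads back to Hironaka's preparation theorem.
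That theorem is also an input for \cite{CP15,CS}, where the completion is avoided under further hypotheses.

We use no preparation process.
It suffices to consider translations $y^c=y-\sum_A[c_A]u^A$, where the brackets denote fixed representatives of residue classes.
The key observation (Proposition~\ref{Prop:agree}) is that
\[
c_A=d_A\qquad\text{whenever}\qquad A\notin\Delta(\IE;u;y^c)\cup\Delta(\IE;u;y^d).
\]
So we can write down $(y^*)$: for each $A$, copy the coefficient of $u^A$ from any translation whose polyhedron misses $A$, and take $0$ if there is none.
The proof occupies section~\ref{sec:2}, after the standard facts on monomials in section~\ref{sec:1}.

The tools are classical.
Weighted initial forms go back to \cite{Hir}.
Lemma~\ref{Lem:inside} is well known, see \cite[proof of Theorem II.3]{CP15} and \cite[Lemma 3.11]{Sch} for versions of it.
The computation in Lemma~\ref{Lem:outside} is the one behind Hironaka's notion of a solvable vertex; see also \cite[section 5.1]{Per} for the effect of translations on weighted orders.
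The new step, as far as we know, is to replace the preparation by Proposition~\ref{Prop:agree} and gluing.

\smallskip

The main application of Theorem~\ref{Main:A} in \cite{Sch} (Theorem C, or Theorem 4.8, there) concerns $\delta(\IE;u):=\inf\{|v|\mid v\in\Delta(\IE;u)\}$.
We include a proof in section~\ref{sec:3}, assuming the directrix condition for only one of the two pairs.

\begin{MainThm}[Theorem~\ref{Thm:delta}]
\label{Main:B}
Let $\IE_1\sim\IE_2$ be equivalent pairs and $x\in\Sing(\IE_1)$.
If $\IE_1$ and $(u,y)$ satisfy the hypothesis of Theorem~\ref{Main:A} in the local ring at $x$, then $\delta(\IE_1;u)=\delta(\IE_2;u)$.
\end{MainThm}

\noindent
\emph{Remark on notation:}
We write $u^A=u_1^{A_1}\cdots u_e^{A_e}$ and $|A|=A_1+\cdots+A_e$.
Equations between $r$-tuples are read componentwise.

\section{Pairs and their polyhedra}
\label{sec:1}

Let $(R,M,K)$ be a regular local ring with regular system of parameters $(u,y)=(u_1,\ldots,u_e;y_1,\ldots,y_r)$.
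Let $\IE=(J,b)$ be a pair on $R$, and fix finitely many generators $f_i$ of $J$.
We call $(z)=(z_1,\ldots,z_r)$ an \emph{extension of $(u)$} if $(u,z)$ is a regular system of parameters of $\hR$.
In a regular local ring, every element has a finite expansion in the monomials of a given regular system of parameters, with coefficients that are units or zero \cite[Proposition 2.1]{CP19}.
Thus
\begin{equation}
\label{eq:exp}
f_i=\sum_{(A,B)}C_{A,B,i}\,u^Az^B,\qquad C_{A,B,i}\in\hR^\times\cup\{0\}.
\end{equation}
A monomial \emph{occurs} in an expansion if its coefficient is non-zero.

\begin{Def}[{\cite[Definitions 3.1 and 3.9]{Sch}}]
The \emph{projected polyhedron} $\Delta(z):=\Delta(\IE;u;z)$ is the closed convex hull of the union of the sets
\[
\frac{A}{b-|B|}+\IR^e_{\geq0},\qquad\text{for } C_{A,B,i}\neq0 \text{ and } |B|<b.
\]
The \emph{characteristic polyhedron} $\Delta(\IE;u)$ is the intersection of the $\Delta(z)$ over all extensions $(z)$ of $(u)$.
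\end{Def}

Let us spell out the hypothesis of Theorem~\ref{Main:A}.
Set $R':=R/\langle u\rangle$ and $M':=MR'$.
The directrix of $\IE'=(JR',b)$ is defined when $JR'\subseteq M'^b$.
Any extension $(z)$ identifies $\gr_{M'}(R')$ with $K[Z]$, and the class of $f_i$ in $M'^b/M'^{b+1}$ becomes
\[
F_i(Z)=\sum_{|B|=b}\overline{C_{0,B,i}}\,Z^B .
\]
The system $(z)$ \emph{defines the directrix of $\IE'$} if the $F_i$ cannot all be written as polynomials in one set of fewer than $r$ linear forms.
This does not depend on $(z)$.
Equivalently, with a new variable $T$,
\begin{equation}
\label{H}
\text{for each }\lambda\in K^r\setminus\{0\}\text{ there is an } i \text{ with } F_i(Z+\lambda T)\neq F_i(Z).
\tag{H}
\end{equation}
Indeed, after a linear change taking $\lambda$ to $(0,\ldots,0,1)$, equality means that $F_i$ does not involve $Z_r$.

\smallskip

We need the following standard fact.

\begin{Lem}
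\label{Lem:mono}
Let $(w_1,\ldots,w_n)$ be a regular system of parameters of a regular local ring, and let $I$ be an ideal generated by monomials in $(w)$.
If $g\in I$, then every monomial occurring in an expansion of $g$ is a monomial multiple of one of these generators.
\end{Lem}

\begin{proof}
Otherwise, take a counterexample $w^N$ of least degree.
Neither a generator of $I$ nor another occurring monomial divides it, so all of these lie in $\langle w_1^{N_1+1},\ldots,w_n^{N_n+1}\rangle$.
Hence so does $w^N$.
Since $w_1$ is a non-zero-divisor modulo $\langle w_2^{N_2+1},\ldots,w_n^{N_n+1}\rangle$, we may cancel $w_1^{N_1}$ and reduce modulo $w_1$.
This gives the same relation for $(w_2,\ldots,w_n)$.
After $n$ steps we get $1=0$ in the residue field.
\end{proof}

For $\alpha\in\IR^e_{>0}$, give $u^Az^B$ the weight $\alpha\cdot A+|B|$.
Let $I_s=I_s(\alpha,z)$, resp.\ $I_s^+$, be the ideal of $\hR$ generated by the monomials of weight $\geq s$, resp.\ $>s$.
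By Lemma~\ref{Lem:mono}, the monomials of weight $s$ form a $K$-basis of $I_s/I_s^+$, so that
\[
\bigoplus_{s\geq0}I_s/I_s^+=K[U,Z].
\]
The same lemma, applied to \eqref{eq:exp}, gives
\begin{equation}
\label{eq:half}
J\subseteq I_b(\alpha,z)\iff\alpha\cdot v\geq1\ \text{ for all }v\in\Delta(z).
\end{equation}
These half-spaces determine $\Delta(z)$.
More precisely, for $v_0\in\IR^e_{\geq0}\setminus\Delta(z)$ there is an $\alpha\in\IR^e_{>0}$, with entries linearly independent over $\IQ$, such that
\begin{equation}
\label{eq:sep}
\alpha\cdot v_0<1\qquad\text{and}\qquad\alpha\cdot v\geq1\ \text{ for all }v\in\Delta(z).
\end{equation}
To see this, note that $\Delta(z)$ is closed, convex and stable under adding $\IR^e_{\geq0}$.
A separating hyperplane therefore gives \eqref{eq:sep} with $\alpha\in\IR^e_{\geq0}$ (take $\alpha=0$ if $\Delta(z)=\varnothing$), and we may then increase the entries slightly.
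In particular, $\Delta(z)$ depends neither on the generators nor on their expansions.

\section{Translations and the characteristic polyhedron}
\label{sec:2}

We first compare the polyhedra of two extensions $(z)$ and $(z')$.
Ideals of $\hR$ are closed, so a series $\sum_{A\in S}\theta_Au^A$ lies in $\langle u^A\mid A\in S\rangle$.
Set $\Lambda:=\IZ^e_{\geq0}\setminus\{0\}$.

\begin{Lem}
\label{Lem:inside}
If $\langle z\rangle\subseteq\langle z'\rangle+\langle u^A\mid A\in\Lambda\cap\Delta(z)\rangle$, then $\Delta(z')\subseteq\Delta(z)$.
In particular, $\Delta(z)$ depends only on the ideal $\langle z\rangle$.
\end{Lem}

\begin{proof}
Let $\alpha\in\IR^e_{>0}$ satisfy $\alpha\cdot v\geq1$ on $\Delta(z)$.
Then every $z_j$ lies in $I_1(\alpha,z')$, and hence $J\subseteq I_b(\alpha,z)\subseteq I_b(\alpha,z')$.
By \eqref{eq:half}, we have $\alpha\cdot v\geq1$ on $\Delta(z')$.
Now apply \eqref{eq:sep}.
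\end{proof}

The next lemma is the only place where the directrix enters.

\begin{Lem}
\label{Lem:outside}
Assume \eqref{H}.
Let $z'=z-\sum_{A\in S}\theta_Au^A$, where $S\subseteq\Lambda$ and each $\theta_A\in\hR^r$ has non-zero residue in $K^r$.
If $S\not\subseteq\Delta(z)$, then $S\cap\Delta(z')\neq\varnothing$.
\end{Lem}

\begin{proof}
Choose $\alpha$ as in \eqref{eq:sep} for a point of $S\setminus\Delta(z)$.
Its entries are positive and independent over $\IQ$, so exactly one $A_0\in S$ minimizes $\alpha\cdot A_0$, and $0<\alpha\cdot A_0<1$.
After dividing $\alpha$ by this number, we have
\[
\alpha\cdot A_0=1,\qquad\alpha\cdot v>1\ \text{ for all }v\in\Delta(z)\cup(S\setminus\{A_0\}).
\]
Thus $(z)$ and $(z')$ define the same ideals $I_s$.
In the graded ring $K[U,Z]=K[U,Z']$ we have $Z=Z'+\lambda U^{A_0}$, where $\lambda\neq0$ is the residue of $\theta_{A_0}$.

Every monomial occurring in \eqref{eq:exp} has weight $>b$, except for the $z^B$ with $|B|=b$.
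So $f_i\in I_b$, and its class in $I_b/I_b^+$ is
\[
F_i(Z)=F_i(Z'+\lambda U^{A_0}).
\]
By \eqref{H}, for some $i$ the right side contains a monomial $U^{kA_0}Z'^B$ with $k=b-|B|>0$.
Then $u^{kA_0}z'^B$ occurs in the expansion of $f_i$ with respect to $(u,z')$, and $A_0\in\Delta(z')$.
\end{proof}

Choose a representative $[\lambda]\in R^r$ for each $\lambda\in K^r$, with $[0]=0$.
No compatibility with sums or products is required.
For a family $c=(c_A)_{A\in\Lambda}$ in $K^r$, define the extension
\[
y^c:=y-\sum_{A\in\Lambda}[c_A]\,u^A .
\]

Every extension $(z)$ generates the same ideal as some $(y^c)$.
Indeed, $\hR/\langle z\rangle$ has residue field $K$ and its maximal ideal is generated by $(u)$.
Expanding the image of $(y)$ there, degree by degree, gives a family $c$ with $\langle y^c\rangle\subseteq\langle z\rangle$.
Both ideals are prime of height $r$, so they are equal.
By Lemma~\ref{Lem:inside}, and without using \eqref{H}, we obtain
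\begin{equation}
\label{eq:transl}
\Delta(\IE;u)=\bigcap_c\Delta(y^c).
\end{equation}

For two families $c$ and $d$ we have
\[
y^d=y^c-\sum_{A\in S}([d_A]-[c_A])\,u^A,\qquad S=\{A\mid c_A\neq d_A\},
\]
and each coefficient in this sum has non-zero residue.
This is the form required in Lemma~\ref{Lem:outside}.

\begin{Prop}
\label{Prop:agree}
Assume \eqref{H}.
Then $c_A=d_A$ for all $A\in\Lambda$ outside $\Delta(y^c)\cup\Delta(y^d)$.
\end{Prop}

\begin{proof}
Let $d'$ be the family that agrees with $c$ inside $\Delta(y^d)$ and with $d$ outside.
Lemma~\ref{Lem:inside} gives $\Delta(y^{d'})\subseteq\Delta(y^d)$.
The set on which $c$ and $d'$ differ is
\[
S=\{A\notin\Delta(y^d)\mid c_A\neq d_A\},
\]
so it does not meet $\Delta(y^{d'})$.
Lemma~\ref{Lem:outside}, with $z=y^c$ and $z'=y^{d'}$, yields $S\subseteq\Delta(y^c)$.
\end{proof}

\begin{Thm}[Theorem~\ref{Main:A}]
\label{Thm:main}
Assume \eqref{H}.
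Then there is an extension $(y^*)$ of $(u)$ which defines the directrix of $\IE'$ and satisfies $\Delta(\IE;u;y^*)=\Delta(\IE;u)$.
\end{Thm}

\begin{proof}
For $A\in\Lambda$, set
\[
c^*_A:=
\begin{cases}
c_A, & \text{if $c$ is a family with }A\notin\Delta(y^c),\\
0, & \text{if there is no such family.}
\end{cases}
\]
This is well defined by Proposition~\ref{Prop:agree}.
Let $y^*:=y^{c^*}$.
Any family $c$ agrees with $c^*$ outside $\Delta(y^c)$, so $\Delta(y^*)\subseteq\Delta(y^c)$ by Lemma~\ref{Lem:inside}.
Hence $\Delta(y^*)=\Delta(\IE;u)$ by \eqref{eq:transl}.
Finally, $y^*\equiv y \bmod\langle u\rangle$, so $(y^*)$ defines the directrix of $\IE'$.
\end{proof}

\begin{Rk}
The proof describes all optimal extensions.
Let $\mathfrak a:=\langle u^A\mid A\in\Lambda\cap\Delta(\IE;u)\rangle$.
Then
\[
\Delta(z)=\Delta(\IE;u)\iff\langle z\rangle+\mathfrak a=\langle y^*\rangle+\mathfrak a .
\]
For ``$\Rightarrow$'', write $\langle z\rangle=\langle y^c\rangle$ and recall that $c$ agrees with $c^*$ outside $\Delta(y^c)$.
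The converse follows from Lemma~\ref{Lem:inside}.
\end{Rk}

\begin{Ex}
For $\IE=(\langle(y-u_1-u_2)^2+u_1^3u_2^3\rangle,2)$ we have
\[
\Delta(y-u_1)=(0,1)+\IR^2_{\geq0},\qquad\Delta(y-u_2)=(1,0)+\IR^2_{\geq0}.
\]
Neither translation is optimal, but the first shows $c^*_{(1,0)}=1$ and the second shows $c^*_{(0,1)}=1$.

For $\IE=(\langle(y-u_1)(y-u_2)\rangle,1)$, both $\Delta(y-u_1)$ and $\Delta(y-u_2)$ are empty.
So Proposition~\ref{Prop:agree} fails without \eqref{H}.
\end{Ex}

\section{Idealistic exponents and the invariant $\delta$}
\label{sec:3}

Let $X$ be a regular irreducible scheme of finite type over $\IZ$.
For a pair $\IE=(J,b)$ on $X$, the set $\Sing(\IE)$ consists of the points at which $J$ has order at least $b$.
A blowup is \emph{permissible} if its center is regular and contained in $\Sing(\IE)$.
The pair is then transformed by dividing the pullback of $J$ by the $b$-th power of the exceptional ideal.
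Two pairs are \emph{equivalent} if, for each finite system of new variables $(t)$, they have the same permissible sequences of blowups over $X[t]$.
Here one may restrict to an open subset before each blowup \cite[section 1]{Sch}.
An \emph{idealistic exponent} is an equivalence class of pairs.

Let $\IE_1\sim\IE_2$, let $x\in\Sing(\IE_1)$, and set $R:=\mathcal O_{X,x}$.
Put $\delta(\IE;u;z):=\inf\{|v|\mid v\in\Delta(\IE;u;z)\}$, which lies in $\frac1{b!}\IZ\cup\{\infty\}$.
The next lemma is \cite[Proposition 4.6(1)]{Sch}, with $(z)$ allowed to be formal.
As there, the proof uses Hironaka's trick of adding a variable.

\begin{Lem}
\label{Lem:trick}
Let $(u)$ be any part of a regular system of parameters of $R$ and let $(z)$ be an extension of $(u)$.
Then $x\in\Sing(\IE_2)$ and $\delta(\IE_1;u;z)=\delta(\IE_2;u;z)\geq1$.
\end{Lem}

\begin{proof}
For any pair $\IE=(J,b)$, we have $x\in\Sing(\IE)$ if and only if $\delta(\IE;u;z)\geq1$.
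So it suffices to show, for integers $n\geq m\geq1$, that the condition $\delta(\IE;u;z)\geq n/m$ is invariant under $\sim$.
By \eqref{eq:half}, it says that $J\subseteq I_b(\alpha,z)$ for $\alpha=(\frac mn,\ldots,\frac mn)$.
This ideal depends only on $(z)$ modulo $M^{n+1}\hR$, so we may assume that $(z)$ lies in $R$ and take the expansions \eqref{eq:exp} in $R$.

Start from $R_0:=R[t]_{\langle M,t\rangle}$.
Blow up the closed point $m$ times, and then $n-m$ times the center defined by $t$ and the transform of $(z)$.
Each time, pass to the origin of the $t$-chart.
The $k$-th local ring $R_k$ has the regular system of parameters $(t,\,u/t^{\min(k,m)},\,z/t^k)$.
Since $X$ is excellent, the centers extend to regular centers on small open neighborhoods.

The $t$-adic order on $R_k$ restricts to the order along the $k$-th center.
Hence the sequence is permissible for $\IE$, on small enough neighborhoods, if and only if $JR_k\subseteq t^{kb}R_k$ for $1\leq k\leq n$.
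By Lemma~\ref{Lem:mono}, this means
\[
\tfrac{\min(k,m)}{k}\,|A|+|B|\geq b\qquad(1\leq k\leq n)
\]
for all monomials occurring in \eqref{eq:exp}.
The case $k=n$ implies the others, and it says $\delta(\IE;u;z)\geq n/m$.
\end{proof}

\begin{Thm}[Theorem~\ref{Main:B}]
\label{Thm:delta}
If $\IE_1$ satisfies \eqref{H} with respect to $(u)$, then $\delta(\IE_1;u)=\delta(\IE_2;u)$.
\end{Thm}

\begin{proof}
Set $\delta:=\delta(\IE_1;u)$.
By Theorem~\ref{Thm:main} and Lemma~\ref{Lem:trick},
\[
\delta=\max_{(z)}\delta(\IE_1;u;z)=\max_{(z)}\delta(\IE_2;u;z)\geq1 .
\]
If $\IE_2$ also satisfies \eqref{H}, then Theorem~\ref{Thm:main} for $\IE_2$ ends the proof.
The rest of the argument removes this assumption.
By the \emph{initial forms} of a pair $\IE=(J,b)$ with $J\subseteq M^b$ we mean the classes of its generators in $M^b/M^{b+1}\subset K[U,Z]$.
They lie in $K[Z]$ if and only if $\delta(\IE;u;z)>1$.

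\smallskip
\noindent\emph{Case $\delta>1$.}
For a suitable $(z)$, the initial forms of both pairs lie in $K[Z]$.
Only the classes $(Z)$ matter, so we may take $(z)$ in $R$.
Suppose that \eqref{H} fails for $\IE_2$.
After a linear change of $(z)$, its initial forms do not involve $Z_r$, that is,
\[
\delta(\IE_2;u,z_r;z_1,\ldots,z_{r-1})>1 .
\]
By Lemma~\ref{Lem:trick} the same holds for $\IE_1$, contradicting \eqref{H}.
So $\IE_2$ satisfies \eqref{H}.

\smallskip
\noindent\emph{Case $\delta=1$.}
All polyhedra now refer to $\IE_2$, and $\delta(\IE_2;u;z)=1$ for every $(z)$.
By \eqref{eq:transl}, it suffices to find a point $v$ with $|v|=1$ which lies in every $\Delta(y^c)$.
Let $G_i(U,Y)$ be the initial forms of $\IE_2$, and let $\varepsilon_1,\ldots,\varepsilon_e\in\Lambda$ be the unit vectors.
In the coordinates $(u,y^c)$, the initial forms are $G_i(U,Y+\sum_k\lambda_kU_k)$, where $\lambda_k:=c_{\varepsilon_k}$.
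Therefore
\begin{equation}
\label{eq:axis}
G_i(\varepsilon_kT,\,Y+\lambda_kT)\text{ involves $T$ for some $i$}\ \Longrightarrow\ \varepsilon_k\in\Delta(y^c).
\end{equation}
If, for some $k$, the left side holds for all $\lambda_k\in K^r$, take $v=\varepsilon_k$.
Otherwise, after translating $(y)$ by linear forms in $(u)$, it fails at $\lambda_k=0$ for every $k$.
Then $G_i=G_i(0,Y)+H_i(U,Y)$, where $H_i(\varepsilon_kT,Y)=0$ for all $k$.

Since $\delta(\IE_2;u;y)=1$, some $H_i$ is non-zero.
Choose a monomial $U^AY^B$ of this $H_i$ with $|A|$ minimal, and set $v:=A/|A|$.
For any $c$, the monomial still appears in $H_i(U,Y+\sum_k\lambda_kU_k)$, by minimality.
If it appears in $G_i(U,Y+\sum_k\lambda_kU_k)$, then $v\in\Delta(y^c)$.
If not, it appears in $G_i(0,Y+\sum_k\lambda_kU_k)$.
Then $G_i(\varepsilon_kT,Y+\lambda_kT)=G_i(0,Y+\lambda_kT)$ involves $T$ whenever $A_k>0$.
By \eqref{eq:axis}, the corresponding $\varepsilon_k$ lie in $\Delta(y^c)$, and so does their convex combination $v$.
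\end{proof}

\end{document}
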